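\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A constant number of coded diffraction patterns]{Phase retrieval from a constant number of coded diffraction patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded number of independent random masks is enough for PhaseLift to recover a signal $x\in\C^n$ exactly from its coded diffraction patterns, as long as $\|x\|_\infty=o(\|x\|_2/\log n)$. For such signals this answers a question of Cand\`es, Li and Soltanolkotabi, and a restriction of this type is necessary. The main step removes the logarithmic factor from a spectral norm bound by estimating crossing terms.
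\end{abstract}

\maketitle

\section{Introduction}
Let $x\in\C^n$ be an unknown unit vector, $F$ the unitary discrete Fourier matrix, and $D_1,\ldots,D_L$ known diagonal matrices, called masks. Put
\[A_l=FD_l,\qquad z_l=\sqrt n\,A_lx.\]
The task is to find $x$, up to a global phase, from the \emph{coded diffraction patterns} $(|z_{lj}|^2)_j$, $l\in[L]$. We assume that the diagonal entries $d_{la}$ of the masks are independent copies of a random variable $d$ with
\begin{equation}\label{mask}
\E d=\E d^2=0,\qquad \E|d|^2=1,\qquad \kappa^{-1}\le|d|\le\kappa.
\end{equation}
Examples are uniform phases, the uniform law on $\{\pm1,\pm i\}$, and the octanary masks of \cite{CLS}. The standard convex method, PhaseLift \cite{CESV,CSV}, is the program
\begin{equation}\label{PL}
\text{minimize }\Tr X\quad\text{subject to}\quad X\succeq0,\quad n(A_lXA_l^*)_{jj}=|z_{lj}|^2\ \text{ for all }l,j.
\end{equation}

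When the measurement vectors are independent Gaussians, $O(n)$ measurements suffice for PhaseLift \cite{CL}. For diffraction patterns, Cand\`es, Li and Soltanolkotabi \cite{CLS} proved exact recovery from $O(\log^4n)$ masks. Their experiments needed only a few, and they raised the question of whether $L$ can be taken independent of $n$. Gross, Krahmer and Kueng \cite{GKK} reached $O(\log^2n)$ for a related class of masks, and observed that with those masks a spike $x=e_a$ requires order $\log n$. Later work has aimed at $L$ of order $\log n$; see for instance \cite{LL} for a nonconvex method.

The example of a spike says nothing about extended signals such as images, and for these the question has remained. A few random patterns are known to determine the signal \cite{Fannjiang}, but that argument gives no algorithm. Specially designed, dependent masks allow recovery by other means \cite{BCM,CESV,JEH}. Sharp results on spectral methods with $O(n)$ measurements replace the masked Fourier matrices by a Haar distributed matrix \cite{DBMM}. We know of no earlier guarantee for \eqref{PL} with $o(\log n)$ independent masks, even for a random signal.

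Our main result is that a constant number is enough.

\begin{theorem}\label{main1}
There are constants $L_0$ and $C$, depending only on $\kappa$, with the following property. Let $x\in\C^n$ be a unit vector, $k\in\mathbb N$ and $L\ge kL_0$. Then $xx^*$ is the unique solution of \eqref{PL} with probability at least
\[1-\big(C\|x\|_\infty\log n\big)^{k/3}.\]
\end{theorem}

Thus $O(n)$ measurements, which is the optimal order, suffice with probability $1-o(1)$ whenever $\|x\|_\infty=o(1/\log n)$. This condition holds, for example, if at least $\log^3n$ of the $n$ entries of $x$ are comparable to the largest one.

One source of logarithms in earlier proofs is the matrix Bernstein inequality, applied to sums of the form
\[Y_f=\frac1L\sum_{l=1}^LA_l^*\diag\big(f(z_{lj})\big)_jA_l.\]
Our second theorem removes it. Let $Z$ be a standard complex Gaussian variable, $Q=I-xx^*$, and $W=\frac1L\sum_lD_l^*D_l$. For phase masks $W=I$.

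\begin{theorem}\label{main2}
Let $f:\C\to\R$ be smooth, radial and compactly supported. There is a constant $C$,  depending only on $\kappa$ and $f$, such that for all $L$ and all unit $x\in\C^n$,
\[\E\Big(\big\|Y_f-\E[|Z|^2f(Z)]\,xx^*-\E[f(Z)]\,QWQ\big\|-\frac{C}{\sqrt L}\Big)_+\le C\big(\|x\|_\infty\log n\big)^{1/3}.\]
\end{theorem}

We build on an idea of Bandeira and Boedihardjo \cite{BB}, developed further in \cite{BBvH,BvH}. They showed that the logarithm in the noncommutative Khintchine inequality disappears when the coefficient matrices are orthogonal and individually small in Frobenius norm. Their reason is that a crossing of two pairings can be estimated by Cauchy--Schwarz and a completeness relation for an orthonormal basis, after which only the largest coefficient remains.

Those theorems do not cover $Y_f$, which has boundedly many independent summands, each nonlinear in its mask. The mechanism, however, does apply. The vector $A_lx=\sum_ad_{la}\,x_aFe_a$ is a random series with orthogonal coefficients, the largest of which has norm $\|x\|_\infty$. The resulting crossing estimate, \eqref{cross} below, shows that $z_{lj}$ is nearly independent of $(A_lh)_j$ for $h\perp x$, even if $h$ depends on the masks, provided the dependence is mild. We use this twice. For Theorem \ref{main2}, $h$ comes from the square root of a Gibbs state. For Theorem \ref{main1}, it is also the minimizer of a one-sided least squares problem, which lets each step of Gross's golfing scheme \cite{Gross} gain a power of $\|x\|_\infty$.

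\begin{remark}
Several other ingredients are borrowed. We use Stein's exchangeable pairs \cite{Stein}; Stein's method was used to prove asymptotic independence in \cite{Pimentel}. The projections $\Pi_l$ below play the role of the first-letter projections of Haagerup and Pisier \cite{HP}. Testing a random matrix on vectors of low degree is close in spirit to \cite{BKNPW}. Inexact dual certificates are used as in \cite{CL,CLS,GKK}, and Lemma \ref{inject} relies on an inequality of Rudelson and Vershynin \cite{RV}.
\end{remark}

\begin{remark}
As in \cite{CLS,GKK}, the signal is fixed before the masks are drawn. We have not tried to optimize the constants. Real masks are excluded by \eqref{mask}. So are masks with erasures, for which a positive fraction of the entries of $x$ is never observed when $L$ is bounded.
\end{remark}

\subsection{A conjecture on the spread of the signal}
Proposition \ref{lower} shows that recovery from boundedly many masks can be impossible when $\|x\|_\infty$ is of order $1/\sqrt{\log n}$. So the hypothesis $\|x\|_\infty=o(1/\log n)$ is sharp up to the exponent of the logarithm. We do not know the right exponent.

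\begin{conjecture}
A bounded number of masks suffices, with probability $1-o(1)$, whenever $\|x\|_\infty=o(1/\sqrt{\log n})$.
\end{conjecture}

\subsection*{Notation}
We take $n\ge3$. The indices $a,b,c,j$ run over $\mathbb Z/n\mathbb Z$, and $F_{ja}=n^{-1/2}\omega^{ja}$ with $\omega=e^{2\pi i/n}$. The proofs of the theorems work verbatim for the Fourier transform on any finite abelian group, in particular for two-dimensional images.

The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix, $\|\cdot\|_F$ is the Frobenius norm, and $\|U\|_{L^2}^2=\E\|U\|^2$. Products of vectors, and functions applied to vectors, are taken entrywise. When differentiating, we regard complex spaces as real, with inner product $u\cdot v=\re\langle u,v\rangle$. Constants, including those hidden in $\lesssim$ and $O(\cdot)$, may depend on $\kappa$ and on fixed test functions, but never on $n$, $L$ or $x$.

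\section{Examples and applications}
\subsection{Arbitrary signals}
One additional masked Fourier transform, placed in front of the others, removes the hypothesis on $x$.

\begin{corollary}\label{diffuser}
Let $D_0$ be a diagonal matrix of independent random signs, and replace $A_l$ by $FD_lFD_0$ in the data and in \eqref{PL}. If $L=7L_0$, then for every fixed unit vector $x$, the unique solution is $xx^*$ with probability $1-O(1/n)$.
\end{corollary}
\begin{proof}
By Hoeffding's inequality, $\|FD_0x\|_\infty\lesssim\sqrt{\log n/n}$ with probability $1-O(1/n)$. Conjugation by $FD_0$ turns the new program into \eqref{PL} for the signal $FD_0x$. Apply Theorem \ref{main1} with $k=7$.
\end{proof}
This ensemble has $O(n)$ measurements and can be applied in time $O(n\log n)$. In the original model, Theorem \ref{main1} gives the same conclusion for a uniformly random unit vector $x$.

\subsection{Spectral initialization}
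Nonconvex methods are usually started at the top eigenvector of a matrix like $Y_f$.

\begin{corollary}
Fix $f$ as in Theorem \ref{main2} with $\E f(Z)=0$ and $\E|Z|^2f(Z)=1$, and let $\hat x$ be a unit top eigenvector of $Y_f$. If $L$ is fixed and $\|x\|_\infty=o(1/\log n)$, then $\min_\theta\|\hat x-e^{i\theta}x\|\lesssim L^{-1/2}$ with probability $1-o(1)$.
\end{corollary}
\begin{proof}
By Theorem \ref{main2} and Markov's inequality, $\|Y_f-xx^*\|\lesssim L^{-1/2}$ with probability $1-o(1)$. Now use the Davis--Kahan theorem.
\end{proof}

\subsection{Concentrated signals}
\begin{proposition}\label{lower}
Suppose that $d$ takes finitely many values, each with probability at least $p$. Let $x$ be supported on an interval of length $s\le\log n/(2L\log(1/p))$. With probability $1-o(1)$, some translate of $x$ orthogonal to $x$ has the same $L$ diffraction patterns.
\end{proposition}
\begin{proof}
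Condition on the masks on the interval, and take $\lfloor n/s\rfloor-1$ translates of it, disjoint from it and from each other. On each of them, independently, all $L$ masks repeat the conditioned values with probability at least $p^{Ls}\ge n^{-1/2}$. So with probability $1-o(1)$ this happens for some translate. If $x'$ is the corresponding translate of $x$, then each $D_lx'$ is a translate of $D_lx$, and the two have the same Fourier moduli.
\end{proof}

\section{Proof of the main theorems}
In this section $\mu$ is any number with
\[\|x\|_\infty\le\mu\le1/\log n.\]
Note that $\mu\ge n^{-1/2}$. Both theorems are trivial if $\|x\|_\infty\log n>1$.

\subsection{Some estimates}
We call the tuple $(d_{la})_{l\in[L]}$ the \emph{site} $a$. Let $\E_a$ be expectation over this site alone. The operators $\Delta_a=1-\E_a$ are commuting orthogonal projections on $L^2$. For a function $U$ of the masks with values in a Hilbert space, put
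\[\cN=\sum_a\Delta_a,\qquad\cE(U)=\E[U\cdot\cN U]=\sum_a\|\Delta_aU\|_{L^2}^2.\]
Let $(d'_{la})$ be an independent copy of the masks. Write $U^{(a)}$ for $U$ with the site $a$ replaced by its copy, and $\partial_aU=U-U^{(a)}$. By exchangeability,
\begin{equation}\label{ibp}
\E[U\cdot\Delta_aV]=\tfrac12\E[\partial_aU\cdot\partial_aV].
\end{equation}

\begin{lemma}\label{divergence}
If $\E_bU_b=0$ for every $b$, then $\E\|\sum_bU_b\|^2\le\sum_b\cE(U_b)$.
\end{lemma}
\begin{proof}
We have $\E[U_b\cdot U_c]=\E[\Delta_bU_b\cdot\Delta_cU_c]=\E[\Delta_cU_b\cdot\Delta_bU_c]$. Sum over $b,c$ and apply the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{key}
Let $\cH$ be a finite-dimensional complex Hilbert space. Let $f:\C\to\R$ be smooth, with bounded derivatives of orders $0$ to $3$. Let $\varphi:\cH\to\R$ have a Lipschitz gradient, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Suppose that $\psi=(\alpha,h)\in\cH\oplus\cH^n$ is a function of the masks such that, for all their values, $\|\psi\|\le1$ and $\sum_b\bar x_bh_b=0$. Put $w_{lj}=\alpha+\sum_b\omega^{jb}d_{lb}h_b$. Then
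\[\Big|\frac1{Ln}\sum_{l,j}\E\big[(f(z_{lj})-\E f(Z))\varphi(w_{lj})\big]\Big|\lesssim\frac{\E\|\psi\|^2}{\sqrt L}+\mu\sqrt{\log n}+\sqrt{\mu\,\cE(\psi)}.\]
The constant depends only on $\kappa$, the bounds on $f$ and the Lipschitz constant of $\nabla\varphi$.
\end{lemma}
\begin{proof}
\emph{Step 1: two reductions.} We have $|\varphi(w)-\varphi(w')|\lesssim(\|w\|+\|w'\|)\|w-w'\|$. By Parseval's identity, replacing $\psi$ by $\psi'$ therefore changes the average over $j$, for any one $l$, by
\begin{equation}\label{replace}
O\big((\|\psi\|_{L^2}+\|\psi'\|_{L^2})\|\psi-\psi'\|_{L^2}\big).
\end{equation}
The operator $e^{-\mu\cN}=\prod_a(e^{-\mu}+(1-e^{-\mu})\E_a)$ is an average of conditional expectations. So $\psi'=e^{-\mu\cN}\psi$ satisfies the hypotheses and $\|\psi'\|_{L^2}\le\|\psi\|_{L^2}$. Since $(1-e^{-s})^2\le s$ and $s^2e^{-2s}\le s$ for $s\ge0$, both $\|\psi-\psi'\|_{L^2}$ and $\mu\|\cN\psi'\|_{L^2}$ are at most $\sqrt{\mu\cE(\psi)}$. Hence it suffices to prove the lemma with $\sqrt{\mu\cE(\psi)}$ replaced by $\mu R$, where $R=1+\|\cN\psi\|_{L^2}$.

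Let $\E_b^l$ be expectation over $(d_{mb})_{m\ne l}$, and define $(\Pi_lh)_b=\E^l_bh_b-\E_bh_b$. The $\Pi_l$ are mutually orthogonal projections, so $\frac1L\sum_l\|\Pi_lh\|_{L^2}\le L^{-1/2}\|h\|_{L^2}$. By \eqref{replace}, we may replace $h$ by $h-\Pi_lh$ in the $l$th term, at a total cost $O(L^{-1/2}\E\|\psi\|^2)$.

Now fix $l$, drop it from the notation, and put
\[v_b=d_b(h-\Pi_lh)_b,\qquad w_j=\alpha+\sum_b\omega^{jb}v_b.\]
It remains to show that
\begin{equation}\label{goal}
\Big|\frac1n\sum_j\E\big[(f(z_j)-\E f(Z))\varphi(w_j)\big]\Big|\lesssim\mu\sqrt{\log n}+\mu R.
\end{equation}
Since $\E_b^l(h-\Pi_lh)_b=\E_bh_b$, the assumption \eqref{mask} gives
\begin{equation}\label{centered}
\E_bv_b=0,\qquad\E_b[d_bv_b]=0,\qquad\E_b[\bar d_bv_b]=\E_bh_b.
\end{equation}
The map $h_b\mapsto v_b$ is bounded on $L^2$ and $L^\infty$, and commutes with $\Delta_c$ for $c\ne b$. Consequently
\begin{equation}\label{vbounds}
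\|v_b\|\lesssim1,\qquad\|v\|_{L^2}\lesssim1,\qquad\|\cN v\|_{L^2}\lesssim R,\qquad\cE(v)+\cE(\psi)\lesssim R.
\end{equation}

\emph{Step 2: the crossing estimate.} Write $\delta_a=d_a-d_a'$, so that $\partial_az_j=\omega^{ja}x_a\delta_a$. Define
\[\Gamma_j^+=\sum_a\partial_az_j\,\partial_aw_j,\qquad\Gamma_j^-=\sum_a\overline{\partial_az_j}\,\partial_aw_j.\]
We claim that
\begin{equation}\label{cross}
\frac1n\sum_j\E\|\Gamma_j^\pm\|^2\lesssim\mu^2R^2.
\end{equation}
We have
\[\Gamma_j^+=\sum_a\omega^{ja}x_a\delta_a\partial_a\alpha+\sum_{a,b}\omega^{j(a+b)}U_{ab},\qquad U_{ab}=x_a\delta_a\partial_av_b.\]
By Parseval's identity, the first sum has mean square $O(\mu^2\cE(\alpha))$. For the second, we work on the doubled product space, in which a site consists of the original variables and their copies. There $\E_bU_{ab}=0$. For $a\ne b$ this is the first identity in \eqref{centered}, and for $a=b$ the expectation is $2x_b\E_b[d_bv_b]=0$. By Parseval's identity and Lemma \ref{divergence},
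\[\frac1n\sum_j\E\Big\|\sum_{a,b}\omega^{j(a+b)}U_{ab}\Big\|^2=\sum_c\E\Big\|\sum_bU_{c-b,b}\Big\|^2\le\sum_{a,b}\cE(U_{ab}).\]
For $c\ne a$ we have $\Delta_cU_{ab}=x_a\delta_a\partial_a\Delta_cv_b$, while $\|\Delta_aU_{ab}\|_{L^2}\le\|U_{ab}\|_{L^2}$. So by \eqref{ibp},
\[\sum_{a,b}\cE(U_{ab})\lesssim\mu^2\sum_{a,b,c}\|\Delta_a\Delta_cv_b\|_{L^2}^2=\mu^2\|\cN v\|_{L^2}^2.\]
This proves \eqref{cross} for $\Gamma^+$.

For $\Gamma^-$, the terms are $\omega^{j(b-a)}U_{ab}$ with $U_{ab}=\bar x_a\bar\delta_a\partial_av_b$. The only change is that $\E_bU_{bb}=2\bar x_b\E_bh_b$. Since $\sum_b\bar x_bh_b=0$, we can replace each $U_{bb}$ by $U_{bb}-2\bar x_bh_b$ without changing $\Gamma_j^-$. The new terms are centered, and the bound grows by $O(\mu^2\cE(h))$. This proves \eqref{cross}.

\emph{Step 3: Stein's equation.} Let
\[V(z)=\int_0^1\frac1{2\sqrt t}\,\E\nabla f(\sqrt t\,z+\sqrt{1-t}\,Z)\,dt.\]
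This vector field and its first two derivatives are bounded. Differentiating $\E f(\sqrt t\,z+\sqrt{1-t}\,Z)$ in $t$ and integrating by parts in $Z$ gives
\begin{equation}\label{stein}
f(z)-\E f(Z)=z\cdot V(z)-\tfrac12\Tr V'(z).
\end{equation}
Since $\cN z_j=z_j$, it follows from \eqref{ibp} that
\begin{equation}\label{pair}
\E[(z_j\cdot V(z_j))\varphi(w_j)]=\frac12\sum_a\E\big[\partial_az_j\cdot\partial_a\big(\varphi(w_j)V(z_j)\big)\big].
\end{equation}
As $|\partial_az_j|\lesssim|x_a|$, Taylor's theorem gives
\begin{multline*}
\partial_a\big(\varphi(w_j)V(z_j)\big)=\varphi(w_j)V'(z_j)\partial_az_j+(\nabla\varphi(w_j)\cdot\partial_aw_j)V(z_j)\\+O\big(|x_a|^2\|w_j\|^2+\|\partial_aw_j\|^2\big).
\end{multline*}
We insert this into \eqref{pair}, average over $j$, and treat the three terms.

By Parseval's identity and \eqref{vbounds}, the remainder contributes $O(\mu(1+\cE(\alpha)+\cE(v)))=O(\mu R)$.

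For the second term, note that
\[\sum_a(\partial_az_j\cdot V(z_j))\,\partial_aw_j=\tfrac12\big(\overline{V(z_j)}\,\Gamma_j^++V(z_j)\Gamma_j^-\big)\]
and $\|\nabla\varphi(w_j)\|\lesssim\|w_j\|$. By Cauchy--Schwarz and \eqref{cross}, this term also contributes $O(\mu R)$.

The first term contributes $\frac1n\sum_j\E[\varphi(w_j)\Tr(V'(z_j)\Sigma_j)]$, where $\Sigma_j$ is the real $2\times2$ matrix $\frac12\sum_a(\partial_az_j)(\partial_az_j)^T$. By \eqref{mask}, $\E\Sigma_j=\frac12I$. The summands of $\Sigma_j$ are independent and of size $O(|x_a|^2)$, and $\sum_a|x_a|^4\le\mu^2$. So Hoeffding's inequality gives $\max_j\|\Sigma_j-\frac12I\|\lesssim\mu\sqrt{\log n}$ outside an event of probability $n^{-2}$. On that event we use $\|\Sigma_j\|\lesssim1$ and $\frac1n\sum_j\|w_j\|^2\lesssim n$. Hence replacing $\Sigma_j$ by $\frac12I$ costs $O(\mu\sqrt{\log n}+1/n)$. Together with \eqref{stein}, this proves \eqref{goal}.
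\end{proof}

\subsection{Proof of Theorem \ref{main2}}
We prove a version for real quadratic forms. Theorem \ref{main2} is the case $f_1=f$, $f_2=0$, $\mu=\|x\|_\infty$.

\begin{lemma}\label{forms}
Let $g(z,w)=f_1(z)|w|^2+f_2(z)(\re\bar zw)^2$, where $f_1,f_2$ are real, smooth, radial and compactly supported. For $y=\alpha x+h$ with $h\perp x$, put
\[q(y)=\frac1{L}\sum_{l,j}g\big(z_{lj},(A_ly)_j\big),\qquad\bar q(y)=\E g(Z,\alpha Z)+\E[g(Z,1)]\,\langle Wh,h\rangle.\]
For a large enough constant $C_0$,
\[\E\Big(\sup_{\|y\|=1}|q(y)-\bar q(y)|-\frac{C_0}{\sqrt L}\Big)_+\lesssim(\mu\log n)^{1/3}.\]
\end{lemma}
\begin{proof}
Fix a sign, and let $M$ be the symmetric operator on $\C^n=\R^{2n}$ that represents $\pm(q-\bar q)$. It suffices to bound $\E(\lambda_{\max}(M)-C_0/\sqrt L)_+$.

\emph{Step 1: $\|\cN M\|\lesssim1$ for all values of the masks.} For $\bar q$ this follows from $\cN W=W-I$. The form $q$ is an average over $l$ of forms with matrices $D^*TD$. Here $D=D_l$, $T=F^*\diag(S(z_{j}))F$, and $S(z)$ is the $2\times2$ matrix of $g(z,\cdot)$. We have $\|T\|\lesssim1$ and $\|\partial_aT\|\lesssim|x_a|$. The matrix $K_a=\partial_aD$ is bounded and supported on the entry $(a,a)$, and
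\[\partial_a(D^*TD)=D^*(\partial_aT)D+K_a^*T^{(a)}D+D^*T^{(a)}K_a-K_a^*T^{(a)}K_a.\]
To obtain $\cN(D^*TD)$, we sum over $a$ and average over the copies. The sum of the last terms is block diagonal, and so bounded. For the middle terms, $\sum_aT^{(a)}K_a=T\sum_aK_a-\sum_a(\partial_aT)K_a$, and
\[\Big\|\sum_a(\partial_aT)K_ay\Big\|\lesssim\sum_a|x_a||y_a|\le\|y\|.\]
For the first term, Taylor's theorem gives $\cN S(z_j)=S'(z_j)z_j+O(\sum_a|x_a|^2)$. This is bounded because $S$ has compact support.

\emph{Step 2: a Gibbs state.} On $\R^{2n}\oplus\R$, let
\[H=(M-C_0L^{-1/2}I)\oplus0,\qquad\rho=e^{\beta H}/\Tr e^{\beta H},\]
where $\beta>0$. The entropy of $\rho$ is at most $\log(2n+1)$, so
\begin{equation}\label{gibbs}
(\lambda_{\max}(M)-C_0L^{-1/2})_+=\lambda_{\max}(H)\le\Tr\rho H+\beta^{-1}\log(2n+1).
\end{equation}
For $s,t>0$ we have $(\sqrt s-\sqrt t)^2\le\frac14(s-t)(\log s-\log t)$. Apply this to an eigenvalue of $\rho$ and an eigenvalue of $\rho^{(a)}$, multiply by the squared inner product of the eigenvectors, and sum. Since $\log\rho-\beta H$ is a multiple of the identity and $\Tr\partial_a\rho=0$, we get
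\[\|\partial_a\rho^{1/2}\|_F^2\le\tfrac14\Tr[(\partial_a\rho)(\partial_a\log\rho)]=\tfrac\beta4\Tr[(\partial_a\rho)(\partial_aH)].\]
By \eqref{ibp} and Step 1, the energy of $\rho^{1/2}$ in the Frobenius norm satisfies
\[\cE(\rho^{1/2})\le\tfrac\beta4\,\E\Tr[\rho\,\cN H]\lesssim\beta.\]

\emph{Step 3: conclusion.} Let $y_1,\ldots,y_{2n}\in\C^n$ be the columns of the first diagonal block of $\rho^{1/2}$. Write $y_k=\alpha_kx+h_k$ with $h_k\perp x$. Then
\[\Tr\rho H=\pm\sum_k(q-\bar q)(y_k)-C_0L^{-1/2}\sum_k\|y_k\|^2.\]
By rotation invariance, $\E g(Z,\alpha Z+w)=\E g(Z,\alpha Z)+|w|^2\E g(Z,1)$ for $\alpha,w\in\C$. So, with $w_{klj}=\sqrt n(A_lh_k)_j$,
\[(q-\bar q)(y_k)=\frac1{Ln}\sum_{l,j}\big[g(z_{lj},\alpha_kz_{lj}+w_{klj})-\E_Zg(Z,\alpha_kZ+w_{klj})\big].\]
The function $g(z,\alpha z+w)$ is a sum of ten products $f(z)\varphi_0(\alpha,w)$, where $f$ is smooth and compactly supported and $\varphi_0$ is a quadratic monomial on $\R^4$.

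To each product we apply Lemma \ref{key}, with $\cH=(\C^2)^{2n}$ and with $\varphi$ the sum of $\varphi_0$ over the $2n$ factors. We take $\alpha=((\alpha_k,0))_k$ and $h_b=((0,(h_k)_b))_k$. Then $\|\psi\|^2=\sum_k\|y_k\|^2\le1$ and $\cE(\psi)\lesssim\beta$. For large $C_0$, the first error term of Lemma \ref{key} is absorbed, and
\[\E\Tr\rho H\lesssim\mu\sqrt{\log n}+\sqrt{\mu\beta}.\]
Insert this into \eqref{gibbs} and take $\beta=\mu^{-1/3}(\log n)^{2/3}$.
\end{proof}

\subsection{One-sided corrections}
For a real array $t=(t_{lj})$, write
\[Y(t)=\frac1L\sum_lA_l^*\diag(t_l)A_l,\qquad[t]=\Big(\frac1{Ln}\sum_{l,j}t_{lj}^2\Big)^{1/2}.\]
Fix a smooth radial $\chi:\C\to[0,1]$, equal to $1$ for $|z|\le2$ and to $0$ for $|z|\ge3$. Put $\sigma(z)=\chi(z)z$ and $\sigma_l=\sigma(z_l)$. Define a real-linear map $B:\C^n\to\R^{Ln}$ by
\[(Bh)_l=L^{-1/2}\re(\bar\sigma_l\,A_lh),\qquad\text{so that}\qquad B^*p=L^{-1/2}\sum_lA_l^*(p_l\sigma_l).\]
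Note that $\|B\|\le3\kappa$.

\begin{lemma}\label{correct}
Let $L$ be at least a large enough constant, and fix $r\perp x$. With probability $1-O(\mu^{1/3})$, there is an array $t\ge0$ such that
\[\|QY(t)x-r\|\lesssim\mu^{1/18}\|r\|,\qquad\|Y(t)x\|+[t]\lesssim\|r\|.\]
\end{lemma}
\begin{proof}
We may assume that $\|r\|=1$. Let $\lambda=\mu^{1/18}$, and let $h$ minimize
\[\tfrac12\|(Bh)_+\|^2+\tfrac\lambda2\|h\|^2-r\cdot h\]
over $x^\perp$. With $p=(Bh)_+$, the optimality condition and its inner product with $h$ read
\begin{equation}\label{opt}
QB^*p+\lambda h=r,\qquad\|p\|^2+\lambda\|h\|^2=r\cdot h\le\|h\|.
\end{equation}
In particular $\|h\|\le1/\lambda$. The array $t_{lj}=\sqrt{Ln}\,p_{lj}\chi(z_{lj})$ is nonnegative, with $Y(t)x=B^*p$ and $[t]\le\|p\|$. By \eqref{opt}, it suffices to show that $\|h\|\lesssim1$ with probability $1-O(\mu^{1/3})$.

\emph{The energy of $h$.} The objective is $\lambda$-strongly convex. Evaluating the gradient of the resampled objective at $h$ therefore gives
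\[\lambda\|\partial_ah\|\le\|B^{(a)*}(B^{(a)}h)_+-B^*(Bh)_+\|\lesssim\|(\partial_aB)h\|+\|(\partial_aB)^*p\|.\]
Resampling the site $a$ changes each entry of $\sigma_l$ by $O(|x_a|)$, and changes only the entry $(a,a)$ of $D_l$. Hence
\begin{align*}
\|(\partial_aB)h\|^2&\lesssim|x_a|^2\|h\|^2+|h_a|^2,\\
\|(\partial_aB)^*p\|^2&\lesssim|x_a|^2\|p\|^2+\sum_l|(F^*(p_l\sigma_l))_a|^2.
\end{align*}
Summing over $a$, we obtain
\begin{equation}\label{energy}
\lambda^2\sum_a\|\partial_ah\|^2\lesssim\|h\|^2\le\lambda^{-2}.
\end{equation}

\emph{A lower bound for $\|(Bu)_+\|$.} Let $f\ne0$ be smooth, with values in $[0,1]$, and supported in $\{1\le|z|\le2,\ |\arg z|\le\pi/12\}$. Put $c_1=\cos^2(5\pi/12)$. Let $\varphi(w)=|w|^2\vartheta(\arg w)$, where $\vartheta$ is smooth with values in $[0,c_1]$, equals $c_1$ on $[-\pi/4,\pi/4]$, and vanishes outside $[-\pi/3,\pi/3]$. Then $\nabla\varphi$ is Lipschitz, and
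\[(\re\overline{\sigma(z)}w)_+^2\ge\sum_{k=0}^3f(i^kz)\varphi(i^kw),\qquad\sum_{k=0}^3\varphi(i^kw)\ge c_1|w|^2.\]
Let $u$ be any function of the masks with values in the unit ball of $x^\perp$. We apply Lemma \ref{key} to each of the four products, with $\cH=\C$ and $\psi=(0,u)$, and use $\|A_lu\|\ge\|u\|/\kappa$. Put $c_2=c_1\kappa^{-2}\E f(Z)/3$. If $L$ is large enough, the first error term of Lemma \ref{key} amounts to at most $c_2\E\|u\|^2$, and so
\begin{equation}\label{onesided}
\E\|(Bu)_+\|^2\ge2c_2\E\|u\|^2-O\big(\mu\sqrt{\log n}+\sqrt{\mu\cE(u)}\big).
\end{equation}

\emph{Conclusion.} Let $K=1/c_2$ and $u=\lambda(1-K/\|h\|)_+h$, with $u=0$ if $h=0$. The map $h\mapsto u/\lambda$ is $1$-Lipschitz, so $\cE(u)\lesssim\lambda^{-2}$ by \eqref{energy}. If $u\ne0$, then $\|h\|>K$ and $u$ is a positive multiple of $h$. So by \eqref{opt},
\[\|(Bu)_+\|^2=\frac{\|p\|^2}{\|h\|^2}\|u\|^2\le c_2\|u\|^2.\]
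Since $\mu\sqrt{\log n}\le\sqrt\mu$, it follows from \eqref{onesided} that $\E\|u\|^2\lesssim\sqrt\mu/\lambda$. In other words,
\[\E(\|h\|-K)_+^2\lesssim\sqrt\mu\,\lambda^{-3}=\mu^{1/3}.\]
By Markov's inequality, $\|h\|\le K+1$ with probability $1-O(\mu^{1/3})$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
For a matrix $M$, let $\|M\|_{(s)}$ be the supremum of $|\langle Mu,v\rangle|$ over unit vectors $u,v$ with at most $s$ nonzero entries each. We need the following special case of an inequality of Rudelson and Vershynin.

\begin{lemma}[\cite{RV}; see also {\cite[Lemma 12.36]{FR}}]\label{rv}
If $\epsilon_1,\ldots,\epsilon_n$ are independent random signs and $1\le s\le n$, then
\[\E\|F\diag(\epsilon)F^*\|_{(s)}\lesssim\sqrt{s/n}\,\log^2n.\]
\end{lemma}

\begin{lemma}\label{inject}
Let $L$ be at least a large enough constant. With probability $1-O((\mu\log n)^{1/3})$, every $h\perp x$ satisfies
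\[\max_l\ n^{-1/2}\|\re(\bar z_l\,A_lh)\|_1\ge\tfrac13\mu^3\|h\|.\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{forms} with $f_1=0$ and $f_2=\chi^2$. Then $q(h)=\|Bh\|^2$, and $\bar q(h)\gtrsim\|h\|^2$ on $x^\perp$. So there is a constant $c_3>0$ such that, with the stated probability, $\|Bh\|^2\ge c_3\|h\|^2$ for all $h\perp x$.

Let $s=\lceil\mu^6n\rceil$ and $\delta=L^{-2}\sum_{l\ne m}\|A_mA_l^*\|_{(s)}$. For $l\ne m$, the diagonal entries of $D_mD_l^*$ are independent, centered and bounded. By symmetrization, the contraction principle and Lemma \ref{rv},
\[\E\delta\lesssim(\mu^3+n^{-1/2})\log^2n\lesssim\mu^{1/3}.\]
So, again with the stated probability, $\delta$ is below any prescribed positive constant.

Suppose that both events hold and that a unit vector $h\perp x$ violates the conclusion. The vectors $u_l=\sigma_l\re(\bar\sigma_lA_lh)$ then satisfy $\|u_l\|\lesssim1$ and $\|u_l\|_1\le\sqrt s$. Sort the entries of $u_l$ by modulus and cut them into blocks of length $s$. This writes $u_l$ as a sum of $s$-sparse vectors whose norms add up to at most $\|u_l\|+\|u_l\|_1/\sqrt s\lesssim1$. Therefore
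\[c_3^2\le\|B^*Bh\|^2=\Big\|\frac1L\sum_lA_l^*u_l\Big\|^2\lesssim\frac1L+\delta,\]
which is impossible when $L$ is large and $\delta$ is small.
\end{proof}

For a Hermitian matrix $X$, let $e(X)$ be the array with entries $n(A_lXA_l^*)_{jj}-|z_{lj}|^2$.

\begin{lemma}\label{stable}
There is a constant $L_0$ such that, for $L=L_0$, the following holds with probability $1-O((\mu\log n)^{1/3})$. Every $X\succeq0$ with $\Tr X\le1$ satisfies
\[\|X-xx^*\|_F\lesssim\min\big([e(X)]^{1/2},\ \mu^{-3}[e(X)]\big).\]
\end{lemma}
\begin{proof}
We may assume that $\mu$ is below a small constant, as otherwise the claim is vacuous. Let $\varepsilon\in(0,1)$ be a small constant, and then let $L_1$ be a large constant. Take $L_0=82L_1$, and split the masks into batches $0,1,\ldots,81$ of size $L_1$.

\emph{The certificate.} Choose a smooth, radial, compactly supported $f$ with $\E|Z|^2f(Z)=1$ and $\E f(Z)=-\kappa^2$. Let $Y_0$ be the matrix $Y_f$ of batch $0$. We have $\kappa^2W\succeq I$. So by Theorem \ref{main2}, with the stated probability,
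\[QY_0Q\preceq0,\qquad\langle Y_0x,x\rangle\ge1-\varepsilon,\qquad\|QY_0x\|\le\varepsilon.\]
For $i=1,\ldots,80$, condition on the earlier batches, and apply Lemma \ref{correct} to batch $i$ and the vector $r_{i-1}=QY_{i-1}x$. With the resulting array $t$, put $Y_i=Y_{i-1}-Y(t)$. Since $\mu$ is small, $\|r_i\|\le\mu^{1/20}\|r_{i-1}\|\le\frac12\|r_{i-1}\|$. Each $Y(t)$ is positive semidefinite, and together they lower $\langle Y_0x,x\rangle$ by $O(\varepsilon)$, with a constant independent of $L_1$. If $\varepsilon$ is small enough, then with the stated probability $Y=Y_{80}$ satisfies
\begin{equation}\label{certificate}
QYQ\preceq0,\qquad\langle Yx,x\rangle\ge\tfrac12,\qquad\|QYx\|\le\mu^4.
\end{equation}
All the arrays of weights used have $[t]\lesssim1$. So Cauchy--Schwarz gives
\begin{equation}\label{misfit}
|\Tr Y(X-xx^*)|\lesssim[e(X)].
\end{equation}
We also assume the conclusion of Lemma \ref{inject} for batch $81$.

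\emph{Recovery.} Let $X\succeq0$ with $\Tr X\le1$, and put $\eta=[e(X)]$. Write
\[X=(1-\gamma)xx^*+xh^*+hx^*+X_0,\qquad h=QXx,\quad X_0=QXQ\succeq0.\]
Then $0\le\Tr X_0\le\gamma$. By \eqref{certificate},
\[\Tr Y(X-xx^*)\le-\gamma/2+2\mu^4\|h\|,\]
and so \eqref{misfit} gives $\gamma\lesssim\mu^4\|h\|+\eta$. On the other hand,
\[2\sqrt n\re\big(\bar z_{lj}(A_lh)_j\big)=e(X)_{lj}+\gamma|z_{lj}|^2-n(A_lX_0A_l^*)_{jj}.\]
For each $l$, the average over $j$ of the modulus of the right side is $O(\eta+\gamma)$. So Lemma \ref{inject} gives $\mu^3\|h\|\lesssim\eta+\gamma$.

Since $\mu$ is small, the two inequalities imply $\gamma\lesssim\eta$ and $\|h\|\lesssim\mu^{-3}\eta$. It remains to note that $\|X-xx^*\|_F\le2\gamma+2\|h\|$ and $\|X-xx^*\|_F^2=\|X\|_F^2-1+2\gamma\le2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\mu=\|x\|_\infty$. Since $xx^*$ is feasible, any solution $X$ of \eqref{PL} has $\Tr X\le1$ and $e(X)=0$. Choose $k$ disjoint groups of $L_0$ masks. If the event of Lemma \ref{stable} holds for at least one group, then $X=xx^*$. The groups are independent, so they all fail with probability at most $(C\mu\log n)^{k/3}$.
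\end{proof}

\section{Noisy measurements}
\begin{theorem}\label{noise}
Let $L=L_0$, let $x$ be a unit vector, and put $\mu=\max(\|x\|_\infty,(\log n)^{-2})$. With probability $1-O((\mu\log n)^{1/3})$, the following holds for all $\eta\ge0$ and all real arrays $y$ with $[\,y-|z|^2\,]\le\eta$. If $\hat X$ minimizes $\Tr X$ subject to
\[X\succeq0,\qquad\frac1{Ln}\sum_{l,j}\big(n(A_lXA_l^*)_{jj}-y_{lj}\big)^2\le\eta^2,\]
then
\[\|\hat X-xx^*\|_F\lesssim\min\big(\sqrt\eta,\ \eta\log^6n\big).\]
\end{theorem}
\begin{proof}
We may assume that $\mu\log n\le1$. The matrix $xx^*$ is feasible, so $\Tr\hat X\le1$. By the triangle inequality, $[e(\hat X)]\le2\eta$. Apply Lemma \ref{stable}, and use $\mu^{-3}\le\log^6n$.
\end{proof}

\begin{remark}
The first bound does not involve $n$. So a bounded number of masks and a constant signal-to-noise ratio give any prescribed accuracy, however large the signal is.
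\end{remark}

\end{document}
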